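\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}
\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\title[3D NLS outside trapping obstacles]{Threshold scattering for the focusing 3D cubic NLS equation outside trapping obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
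We prove that the Euclidean ground state still governs scattering for the focusing $3d$ cubic nonlinear Schr\"odinger equation outside a class of obstacles that trap rays. If the obstacle is strictly star-shaped about an axis, then every solution with $M[u_0]E[u_0]\le M[Q]E[Q]$ and $\|u_0\|_{L^2}\|\nabla u_0\|_{L^2}<\|Q\|_{L^2}\|\nabla Q\|_{L^2}$ is global and scatters. The class contains every strictly convex obstacle, any two disjoint balls, any finite family of disjoint balls with collinear centers, and obstacles whose trapped rays are degenerate to any finite order. The proof rests on the positivity of the virial functional in the two directions transverse to the axis, and on a global Strichartz estimate obtained without a parametrix. The result depends on the nonlinearity: for powers slightly above the mass-critical one, we show that it fails outside any two disjoint balls.
\end{abstract}

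\maketitle
\tableofcontents

\section{Introduction}

Let $\Theta\subset\R^3$ be an obstacle, that is, the closure of a nonempty bounded open set with smooth boundary, and let $\Omega=\R^3\setminus\Theta$. This paper concerns the long time behavior of solutions of the Dirichlet problem
\begin{equation}
\tag{NLS$_\Omega$}\label{NLS}
\begin{cases}
i\partial_tu+\Delta_\Omega u=-|u|^2u, & (t,x)\in\R\times\Omega,\\
u(0)=u_0\in H^1_0(\Omega),
\end{cases}
\end{equation}
where $\Delta_\Omega$ is the Dirichlet Laplacian. Its conserved quantities are the mass and the energy,
\[
M[u]=\int|u|^2\,dx,\qquad E[u]=\frac12\int|\nabla u|^2\,dx-\frac14\int|u|^4\,dx.
\]
The rescaling $u\mapsto\lambda u(\lambda^2t,\lambda x)$ replaces $\Theta$ by $\lambda^{-1}\Theta$ and preserves the products $M[u]E[u]$ and $\|u\|_{L^2}\|\nabla u\|_{L^2}$. A global solution is said to \emph{scatter} if there are $u_\pm\in H^1_0(\Omega)$ with
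\[
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta_\Omega}u_\pm\|_{H^1}=0.
\]

On $\R^3$, the first obstruction to scattering is the soliton $e^{it}Q$, where $Q\in H^1(\R^3)$ is the positive radial solution of $-\Delta Q+Q=Q^3$. Consider the conditions
\begin{equation}\label{cond}
M[u_0]E[u_0]\le M[Q]E[Q],\qquad \|u_0\|_{L^2}\|\nabla u_0\|_{L^2}<\|Q\|_{L^2}\|\nabla Q\|_{L^2}.
\end{equation}
When the first inequality is strict, Euclidean solutions scatter, by Holmer and Roudenko \cite{HR} for radial data and by Duyckaerts, Holmer and Roudenko \cite{DHR} in general. In the case of equality, Duyckaerts and Roudenko \cite{DR} found exactly one exception up to symmetries: a solution $Q^-$ that scatters in the past and converges to the soliton in the future. Outside one convex body there is no exception. The next statement is due to Killip, Visan and Zhang below the threshold (see also \cite{XZZ}), and to Duyckaerts, Landoulsi and Roudenko at the threshold. Throughout, \emph{strictly convex} means convex with positive principal curvatures.

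\begin{theo}[\cite{KVZ,DLR}]\label{known}
If $\Theta$ is strictly convex and $u_0\in H^1_0(\Omega)$ satisfies \eqref{cond}, then the solution of \eqref{NLS} is global and scatters.
\end{theo}

Our aim is to decide whether this threshold survives when the obstacle traps rays of geometric optics. The proof of Theorem \ref{known} uses the Strichartz estimates of \cite{Iv}, and the virial identity for the field $x$, whose boundary term has a good sign for star-shaped obstacles. This sign is lost for two balls. For a defocusing equation one can look for another convex weight. For a focusing one, convexity of the weight is not enough: the virial functional of $|x|$, for instance, is negative on some arbitrarily small functions. Moreover, two obstacles can hold a soliton between them, so that the threshold itself might drop.

Write $x=(y,z)\in\R^2\times\R$, and let $\nu=(\nu_y,\nu_z)$ be the unit normal to $\partial\Theta$ pointing into $\Omega$. We call $\Theta$ \emph{strictly star-shaped about an axis} if, after a rigid motion, there are $c_0>0$ and an even integer $k\ge2$ such that
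\begin{equation}\tag{A}\label{A}
y\cdot\nu_y\ge c_0|y|^k\qquad\text{on }\partial\Theta.
\end{equation}
A horizontal half-line issued from the axis $\{y=0\}$ then never passes from $\Omega$ into $\Theta$, so $\Omega$ is connected. The obstacle may have any number of components, and each gap between two of them on the axis carries a periodic ray.

Condition \eqref{A} holds with $k=2$ for every finite disjoint union of strictly convex bodies whose boundaries are crossed by the axis only orthogonally, each at two points. Near these points it follows from the positivity of the curvatures. For any other boundary point $(y,z)$, the point $(0,z)$ is interior to the same body, whence $y\cdot\nu_y>0$. This covers a single strictly convex body (take a diameter as the axis), any two disjoint balls, and any number of disjoint balls with collinear centers. Condition \eqref{A} also allows nonconvex components, and components that face each other along the surfaces $z=\pm(1+|y|^k)$. For $k>2$ the trapped ray between such surfaces is not hyperbolic.

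Our main result is the following.

\begin{main}\label{T1}
Let $\Theta$ be strictly star-shaped about an axis, and let $u_0\in H^1_0(\Omega)$ satisfy \eqref{cond}. Then \eqref{NLS} has a unique solution $u\in C(\R;H^1_0(\Omega))\cap L^2_{\rm loc}(\R;L^\infty(\Omega))$. It belongs to $L^2(\R;L^\infty(\Omega))$ and scatters in both time directions.
\end{main}

Theorem \ref{T1} contains Theorem \ref{known}. It is not a consequence of linear dispersion alone. The Euclidean Strichartz estimates hold outside two balls \cite{La1}, and yet the analogue of Theorem \ref{T1} is false there for lower powers. For $7/3\le p<5$ put
\[
s_p=\frac32-\frac2{p-1},\qquad E_p[u]=\frac12\int|\nabla u|^2-\frac1{p+1}\int|u|^{p+1},
\]
and let $Q_p\in H^1(\R^3)$ be the positive radial solution of $-\Delta Q_p+Q_p=Q_p^p$.

\begin{main}\label{T2}
Let $\Theta$ be the union of two disjoint closed balls. There is $p_0>7/3$ such that, for $7/3<p<p_0$, the equation $i\partial_tu+\Delta_\Omega u=-|u|^{p-1}u$ has a standing wave $e^{i\omega t}\phi$, $\phi\in H^1_0(\Omega)\setminus\{0\}$, with $E_p[\phi]>0$ and
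\begin{equation}\label{condp}
\begin{aligned}
M[\phi]^{1-s_p}E_p[\phi]^{s_p}&<M[Q_p]^{1-s_p}E_p[Q_p]^{s_p},\\
\|\phi\|_{L^2}^{1-s_p}\|\nabla\phi\|_{L^2}^{s_p}&<\|Q_p\|_{L^2}^{1-s_p}\|\nabla Q_p\|_{L^2}^{s_p}.
\end{aligned}
\end{equation}
\end{main}

On $\R^3$, all data satisfying \eqref{condp} scatter \cite{FXC,Gu}.

The proof of Theorem \ref{T1} has three parts. The first is the observation that \eqref{cond} implies
\begin{equation}\label{key}
\int|u|^4<2\int|\nabla_yu|^2 .
\end{equation}
In other words, the virial functional of the field $(y,0)$, which vanishes on the trapped rays, is positive all the way up to the three-dimensional threshold. Virial identities in part of the variables were used by Martel \cite{Ma} to prove blow-up, and by Ardila and Carles \cite{AC} and Luo \cite{Lu} to prove scattering for partially confined equations, below thresholds adapted to the confinement.

The second part is a global $L^2_tL^\infty_x$ estimate for $e^{it\Delta_\Omega}$ that costs less than one derivative. We prove it with multipliers. Near the trapped rays we use a Morawetz estimate concentrated in a thin tube. Elsewhere we sum estimates over short time intervals by means of local smoothing, in the spirit of \cite{BGT,BSS}. The short time estimate comes from the interaction Morawetz inequality \cite{CKSTT}, as adapted to domains by Planchon and Vega \cite{PV}.

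The third part is a concentration-compactness argument in the manner of Bourgain \cite{Bo} and Kenig and Merle \cite{KM}. At the threshold one must also exclude a soliton drifting to infinity. We follow the idea of \cite{DM,DR,DLR} of bounding its displacement by a virial quantity, but we center the virial at the soliton. The shape of the obstacle then plays no role in this step.

We do not reach all geometries. An arbitrary pair of strictly convex bodies need not satisfy \eqref{A}, and neither does an arbitrary non-trapping obstacle. Obstacles with flat parallel faces are excluded by the linear estimate. We do not discuss data whose gradient is above that of $Q$.

The study of dispersion outside obstacles goes back to Morawetz \cite{Mo} for star-shaped bodies and to Morawetz, Ralston and Strauss \cite{MRS} for non-trapping ones. The exterior of two convex bodies became the model case of trapping with the work of Ikawa \cite{Ik}. In that setting, Burq \cite{Bu2} proved local smoothing for the Schr\"odinger equation with an arbitrarily small loss, and Lafontaine \cite{La1} proved Strichartz estimates without loss. On manifolds, degenerate trapping causes a polynomial loss of smoothing \cite{CW}. Vector fields that vanish along trapped directions were used to bound resolvents in \cite{CSGS}.

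The closest nonlinear results that we know of in the literature are defocusing. Lafontaine \cite{La2} treated the Schr\"odinger equation with two repulsive potentials. Lafontaine and Laurent \cite{LL} recently proved scattering for the quintic wave equation outside two strictly convex bodies, assuming that the line of the trapped ray meets their boundaries only orthogonally. As seen above, their obstacles satisfy \eqref{A}.

Section \ref{S2} contains the variational facts, including \eqref{key}, and the Cauchy theory. The linear estimate is proved in Section \ref{S3}, Theorem \ref{T1} in Section \ref{S4}, and Theorem \ref{T2} in Section \ref{S5}.

\smallskip
\textbf{Notation.} Functions on $\Omega$ are extended by zero, and $\|\cdot\|_q$ is the norm of $L^q(\R^3)$. We set
\[
K[f]=\|\nabla f\|_2^2,\quad K_y[f]=\|\nabla_yf\|_2^2,\quad K_z[f]=\|\partial_zf\|_2^2,\quad P[f]=\|f\|_4^4,
\]
and $F(f)=|f|^2f$, $J[f]=2\im(\bar f\,\nabla f)$, $\|f\|_{H^1}^2=M[f]+K[f]$. For an interval $I$,
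\[
Z(I)=L^2(I;L^6\cap L^\infty).
\]
In mixed norms $L^qL^r$ the time variable comes first. The open ball of center $0$ and radius $R$ is $B_R$. We fix smooth cutoffs $\chi$ and $\Psi$ with values in $[0,1]$: $\chi$ equals $1$ on $B_2$ and is supported in $B_3$, while $\Psi$ vanishes near $\Theta$ and equals $1$ for large $|x|$. We write $a\lesssim b$ for $a\le Cb$, where $C$ may depend on $\Theta$.

\section{Preliminaries}\label{S2}

\subsection{Properties of the ground state}
Let $m=M[Q]$. The Pohozaev identities give $K[Q]=3m$, $P[Q]=4m$ and $E[Q]=m/2$. The sharp Gagliardo--Nirenberg inequality \cite{We1,Kw} reads
\begin{equation}\label{GN}
P[f]\le\frac4m\,M[f]^{1/2}\Big(\frac{K[f]}3\Big)^{3/2},\qquad f\in H^1(\R^3).
\end{equation}
Equality holds only for the functions $cQ(\lambda(\cdot-\xi))$. These vanish nowhere if $c\ne0$, so \eqref{GN} is strict for a nonzero function that vanishes on an open set. Define
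\begin{gather*}
\cS[f]=E[f]+\tfrac12M[f],\qquad \cQ=\{e^{i\gamma}Q(\cdot-\xi):\gamma\in\R,\ \xi\in\R^3\},\\
\cK=\{f\in H^1(\R^3):\cS[f]\le m,\ \|f\|_{H^1}^2\le4m\},\qquad \cK_\Omega=\cK\cap H^1_0(\Omega).
\end{gather*}
By \eqref{GN} and the inequality of arithmetic and geometric means, $P[f]\le\|f\|_{H^1}^4/(4m)$. Hence
\begin{equation}\label{Slow}
\|f\|_{H^1}^2\le4m\quad\Longrightarrow\quad \cS[f]\ge\tfrac14\|f\|_{H^1}^2 .
\end{equation}
From the cases of equality we also get
\begin{equation}\label{edge}
f\in\cK\ \text{ and }\ \|f\|^2_{H^1}=4m\quad\Longrightarrow\quad f\in\cQ .
\end{equation}
We will need the following quantitative form of \eqref{edge}.

\begin{prop}[{\cite[Lemmas 4.1 and 4.2]{DR}}]\label{mod}
There are $\delta_0,C>0$ such that, if $f\in H^1(\R^3)$, $M[f]=m$, $E[f]=m/2$ and $|3m-K[f]|\le\delta_0$, then $\|f-q\|_{H^1}\le C|3m-K[f]|$ for some $q\in\cQ$.
\end{prop}

\subsection{Coercivity property}

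\begin{lem}\label{coer}
If $f\in\cK$, then $\|f\|_2\|\partial_{x_j}f\|_2\le m$ for $j=1,2,3$. If $f\in\cK_\Omega\setminus\{0\}$, then
\[
2K_y[f]-P[f]>0 .
\]
\end{lem}

\begin{proof}
Assume $f\ne0$, and put $\kappa=(MK_z)^{1/2}/m$. Applying \eqref{GN} to $f(y,\lambda z)$ gives
\[
P\le\frac4{m\lambda}M^{1/2}\Big(\frac{K_y+\lambda^2K_z}3\Big)^{3/2}.
\]
With $\lambda^2=K_y/(2K_z)$ this becomes
\begin{equation}\label{aGN}
P\le2\kappa K_y ,
\end{equation}
and the inequality is strict if $f\in H^1_0(\Omega)$. Since $M+K_z\ge2m\kappa$,
\[
m\ge\cS[f]\ge\tfrac12(1-\kappa)K_y+m\kappa,\qquad\text{that is,}\qquad(1-\kappa)(2m-K_y)\ge0 .
\]
If $\kappa>1$, then $K_y\ge2m$ and $\|f\|_{H^1}^2\ge2m+2m\kappa>4m$, which is excluded. Thus $\kappa\le1$. The first claim follows by permuting the coordinates, and the second from \eqref{aGN}.
\end{proof}

By \eqref{edge} and continuity, the Euclidean solution with data in $\cK$ is global and stays in $\cK$. We use the Euclidean theory in the following form.

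\begin{prop}[\cite{DHR,DR}]\label{eucl}
Let $v$ be the solution on $\R^3$ with $v(0)=\phi\in\cK$. If $\cS[\phi]<m$, then $v\in Z(\R)$. If $v$ belongs neither to $Z(\R_+)$ nor to $Z(\R_-)$, then $\phi\in\cQ$.
\end{prop}

\begin{proof}
We have $ME\le M(m-M/2)\le m^2/2$, and $ME=m^2/2$ only if $M=m$ and $E=m/2$. Lemma \ref{coer} gives $MK\le3m^2$. If $MK=3m^2$, then $ME\ge m^2/2$ by \eqref{GN}, so $\phi\in\cQ$ by \eqref{edge}. Otherwise \eqref{cond} holds. If $ME<m^2/2$, then $v$ scatters \cite{DHR}. If $ME=m^2/2$, then $v$ scatters in at least one time direction \cite[Theorems 2 and 3]{DR}. On a half-line on which it scatters, $v$ has finite Strichartz norms, and $L^2W^{1,6}\subset Z$.
\end{proof}

\subsection{The virial identity}
Let $b$ be a smooth real vector field, bounded together with its derivatives. Put
\[
\cL_b[f]=\int\Big(4\re\sum_{j,l}\partial_lb_j\,\partial_j\bar f\,\partial_lf-(\Delta\dv b)|f|^2\Big),\qquad
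\cV_b[f]=\cL_b[f]-\int(\dv b)|f|^4 .
\]
If $u$ is a regular solution of $i\partial_tu+\Delta_\Omega u=G$, the usual integrations by parts give
\begin{equation}\label{vir}
\frac d{dt}\int b\cdot J[u]=\cL_b[u]+2\int_{\partial\Omega}(b\cdot\nu)|\partial_\nu u|^2+2\re\int G\,(2b\cdot\nabla\bar u+\bar u\dv b).
\end{equation}
For $G=-F(u)$ the last term equals $-\int(\dv b)|u|^4$. Now let $u\in C(I;H^1_0)$ solve \eqref{NLS}, and suppose that $b\cdot\nu\ge0$ on $\partial\Omega$. Apply \eqref{vir} to $e^{\eps\Delta_\Omega}u$, drop the boundary term, and let $\eps\to0$, using $F(u)\in C(I;L^2)$. For $t_1<t_2$ this yields
\begin{equation}\label{virNL}
\int b\cdot J[u(t_2)]-\int b\cdot J[u(t_1)]\ge\int_{t_1}^{t_2}\cV_b[u(t)]\,dt .
\end{equation}
The identity \eqref{vir} on $\R^3$, applied to $e^{it}q$, shows that $\cV_b[q]=0$ for all $q\in\cQ$.

\subsection{Cauchy theory and stability}
From now on we assume \eqref{A}. The following estimate is proved in Section \ref{S3}.

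\begin{theo}\label{lin}
There is $\theta\in(0,1/4]$ such that, for all $f\in H^1_0(\Omega)$,
\[
\|e^{it\Delta_\Omega}f\|_{Z(\R)}\lesssim\|f\|_2^\theta\,\|f\|_{H^1}^{1-\theta}.
\]
\end{theo}

The same bound holds on $\R^3$, by the endpoint Strichartz estimate \cite{KT} and the embedding $W^{3/4,6}\subset L^\infty$. By the Minkowski and H\"older inequalities, if $i\partial_tw+\Delta_\Omega w=G\in L^1(I;H^1_0)$ and $t_0\in I$, then
\begin{equation}\label{inh}
\|w\|_{Z(I)}\lesssim\|w(t_0)\|_2^\theta\|w(t_0)\|_{H^1}^{1-\theta}+\|G\|_{L^1L^2}^\theta\|G\|_{L^1H^1}^{1-\theta}.
\end{equation}
We combine this with
\begin{equation}\label{NLest}
\|F(f)\|_{H^1}\lesssim\|f\|_\infty^2\|f\|_{H^1},\qquad \|F(f)-F(g)\|_2\lesssim(\|f\|_\infty^2+\|g\|_\infty^2)\|f-g\|_2 .
\end{equation}
For $N\ge1$ let $T_N=e^{N^{-2}\Delta_\Omega}$. By the maximum principle,
\begin{equation}\label{heat}
|T_Nf|\le h_N*|f|,\qquad h_N(x)=(4\pi)^{-3/2}N^3e^{-N^2|x|^2/4}.
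\end{equation}

\begin{prop}\label{cauchy}
For $u_0\in\cK_\Omega$, \eqref{NLS} has a unique solution $u\in C(\R;H^1_0)\cap L^2_{\rm loc}(\R;L^\infty)$. It conserves $M$ and $E$ and takes its values in $\cK_\Omega$. If $u\in Z(\R)$, then $u$ scatters.
\end{prop}

\begin{proof}
Let $A=\|u_0\|_{H^1}$. Writing $u_0=T_Nu_0+(1-T_N)u_0$, we get from \eqref{heat} and Theorem \ref{lin}
\[
\|e^{it\Delta_\Omega}u_0\|_{Z([-T,T])}\lesssim(T^{1/2}N^{3/2}+N^{-\theta})A .
\]
Given $\eps>0$, the left side is thus at most $\eps$ for some $T=T(A,\eps)>0$. If $\eps$ is small in terms of $A$, then by \eqref{inh} and \eqref{NLest} the Duhamel map preserves the set $\{\|u\|_{L^\infty H^1_0}\le2A,\ \|u\|_Z\le2\eps\}$. It is a contraction for the $L^\infty L^2$ distance, for which this set is complete. This gives a solution on $[-T,T]$. Uniqueness follows from \eqref{NLest} and Gronwall's lemma.

Since $F(u)\in L^1H^1_0$, and $F(T_Nu)\to F(u)$ in that space by dominated convergence, the conservation laws follow by differentiating $M[T_Nu]$ and $E[T_Nu]$ and letting $N\to\infty$. No element of $\cQ$ lies in $H^1_0(\Omega)$. So by \eqref{edge}, $\|u(t)\|_{H^1}^2$ never reaches $4m$, and $u$ is global. Finally, $u\in Z(\R)$ implies $F(u)\in L^1(\R;H^1_0)$, hence scattering.
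\end{proof}

\begin{lem}\label{small}
There are $\eta,C_1>0$ with the following property. Let $u$ be a solution on $\Omega$ or on $\R^3$ with values in $\cK$. If $\|u(t)\|_4\le\eta$ on an interval $I$, then $\|u\|_{Z(I)}\le C_1$.
\end{lem}

\begin{proof}
By H\"older's inequality, $\|F(u)\|_2=\|u\|_6^3\le\|u\|_4\|u\|_\infty^{1/2}\|u\|_6^{3/2}$. On every compact interval $I'\subset I$, \eqref{inh} and \eqref{NLest} therefore give $\|u\|_{Z(I')}\le C+C\eta^\theta\|u\|_{Z(I')}^2$. A continuity argument concludes the proof.
\end{proof}

In the stability lemma, errors need to be small only in $L^2$.

\begin{lem}\label{stab}
Let $I$ be an interval containing $0$, and let $u_n$ be solutions of \eqref{NLS} with values in $\cK_\Omega$. Let $\tilde u_n\in C(I;H^1_0)$ be bounded in $L^\infty(I;H^1_0)\cap Z(I)$. Assume that $e_n=i\partial_t\tilde u_n+\Delta_\Omega\tilde u_n+F(\tilde u_n)$ is bounded in $L^1(I;H^1_0)$, and that
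\[
\|u_n(0)-\tilde u_n(0)\|_2+\|e_n\|_{L^1(I;L^2)}\to0 .
\]
Then $\limsup_n\|u_n\|_{Z(I)}<\infty$ and $\|u_n-\tilde u_n\|_{L^\infty(I;L^2)}\to0$.
\end{lem}

\begin{proof}
Let $A=\sup_n\|\tilde u_n\|_{Z(I)}$, and let $I'\subset I$ be a compact interval containing $0$ with $\|u_n\|_{Z(I')}\le A+1$. By \eqref{NLest} and Gronwall's lemma, $u_n-\tilde u_n=o(1)$ in $L^\infty(I';L^2)$, uniformly in $I'$. Hence $F(u_n)-F(\tilde u_n)+e_n$ is $o(1)$ in $L^1(I';L^2)$ and bounded in $L^1(I';H^1_0)$. By \eqref{inh}, $\|u_n\|_{Z(I')}\le A+o(1)$. For large $n$, these bounds extend to $I$ by continuity.
\end{proof}

By a \emph{frame} we mean a sequence $(x_n)$ in $\R^3$ that either vanishes identically or tends to infinity. Its \emph{limit domain} is $\Omega$ in the first case and $\R^3$ in the second.

\begin{lem}\label{embed}
Let $(x_n)$ be a frame and $I$ an interval containing $0$. Let $v\in Z(I)$ be a solution on the limit domain with values in $\cK$. Let $u_n$ be solutions of \eqref{NLS} with values in $\cK_\Omega$ and $\|u_n(0)-v(0,\cdot-x_n)\|_2\to0$. Then
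\[
\limsup_{n}\|u_n\|_{Z(I)}<\infty\qquad\text{and}\qquad\sup_{t\in I}\|u_n(t)-v(t,\cdot-x_n)\|_2\to0 .
\]
\end{lem}

\begin{proof}
If $x_n=0$, apply Lemma \ref{stab} with $\tilde u_n=v$. Let $|x_n|\to\infty$, and write $g^n=g(\cdot-x_n)$. For every $g\in L^2(\R^3)$,
\begin{equation}\label{comp}
\sup_{t\in\R}\|e^{it\Delta_\Omega}(\Psi g^n)-e^{it\Delta_{\R^3}}g^n\|_2\to0 .
\end{equation}
By density it suffices to check this for Schwartz $g$. The $H^1$ norm of $e^{it\Delta_{\R^3}}g^n$ on a fixed ball is then $O((1+|t|)^{-3/2})$ uniformly in $n$, and it tends to zero locally uniformly in $t$. So $\Psi e^{it\Delta_{\R^3}}g^n$ solves the linear Dirichlet problem with a source that tends to zero in $L^1(\R;L^2)$, and \eqref{comp} follows.

Let $\tilde u_n$ solve the linear problem $i\partial_t\tilde u_n+\Delta_\Omega\tilde u_n=-\Psi F(v^n)$, $\tilde u_n(0)=\Psi v^n(0)$. Since $F(v)\in L^1(I;H^1)$, the sequence $\tilde u_n$ is bounded in $L^\infty H^1_0\cap Z(I)$. By \eqref{comp}, Duhamel's formula and dominated convergence, $\tilde u_n-v^n\to0$ in $L^\infty(I;L^2)$. Thus $e_n=F(\tilde u_n)-\Psi F(v^n)$ is bounded in $L^1H^1_0$ and tends to zero in $L^1L^2$, and Lemma \ref{stab} applies.
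\end{proof}

\section{Linear estimates}\label{S3}

In this section we prove Theorem \ref{lin}. After a dilation we may assume that $\Theta\subset B_1$. Let $d(x)$ be the distance from $x$ to the segment $\{y=0,\ |z|\le2\}$. Note that $d\ge|y|$, with equality on $B_2$.

For $N=2,4,8,\dots$, let $\mathcal H_N$ be the spectral subspace of $\sqrt{-\Delta_\Omega}$ for $[N,2N)$, and let $\mathcal H_1$ be the one for $[0,2)$. An \emph{$N$-wave} is a function $u=e^{it\Delta_\Omega}f$ with $f\in\mathcal H_N$ and $\|f\|_2\le1$. If $u$ is an $N$-wave and $b\cdot\nu\ge0$ on $\partial\Omega$, then \eqref{vir} gives
\begin{equation}\label{virN}
\int_{-T}^T\cL_b[u]\,dt\le8N\|b\|_\infty\qquad\text{for all }T>0 .
\end{equation}

For bounded frequencies we use a classical fact, valid for any obstacle with connected complement. The resolvent of $-\Delta_\Omega$, cut off to a ball on both sides, is uniformly bounded on $L^2$ when the spectral parameter ranges over a bounded set of non-real numbers; see \cite{Bu1} and \cite[Chapter 4]{DZ}. By Kato's theory \cite[Theorem XIII.30]{RS}, every $N$-wave therefore satisfies
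\begin{equation}\label{low}
\int_\R\int_{B_3}|u|^2\,dx\,dt\le C(N)<\infty .
\end{equation}

\subsection{Morawetz estimates}
The first lemma is a local smoothing estimate that degenerates on the axis.

\begin{lem}\label{mor}
For every $R\ge1$ and every $N$-wave $u$,
\[
\int_\R\int_{B_R}\big(d^k|\nabla u|^2+N^2d^{2k}|u|^2\big)\,dx\,dt\le C_RN .
\]
\end{lem}

\begin{proof}
Fix $T>0$. Time integrals are over $[-T,T]$, and constants do not depend on $T$ or $N$. Let $A<\infty$ be the supremum of $\iint_{B_3}|u|^2$ over all $N$-waves.

\emph{Step 1: away from the obstacle.} Let $r=|x|$ and $b=\beta(r)x/r$, where $\beta$ is smooth and nondecreasing, $\beta=0$ on $[0,1]$, and $\beta=1-1/r$ for $r\ge2$. The matrix $\nabla b$ is symmetric and nonnegative. For $r\ge2$ we have $\nabla b\ge r^{-2}$ and $-\Delta\dv b=2r^{-4}$. By \eqref{virN},
\begin{equation}\label{m1}
\iint_{r\ge2}\big(r^{-2}|\nabla u|^2+r^{-4}|u|^2\big)\lesssim N+A .
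\end{equation}

\emph{Step 2: near the obstacle.} Let $b=\chi(x)\,(y,\eps|y|^kz)$. By \eqref{A}, $b\cdot\nu\ge(c_0-\eps)|y|^k\ge0$ on $\partial\Omega$ for small $\eps>0$. Since $k-1\ge k/2$, we can fix $\eps$ so small that, on $B_2$,
\begin{align*}
\re\sum_{j,l}\partial_lb_j\,\partial_j\bar u\,\partial_lu
&\ge|\nabla_yu|^2+\eps|y|^k|\partial_zu|^2-2\eps k|y|^{k-1}|\nabla_yu||\partial_zu|\\
&\ge\tfrac12\big(|\nabla_yu|^2+\eps|y|^k|\partial_zu|^2\big).
\end{align*}
The other terms of $\cL_b[u]$ are controlled by $A$ and \eqref{m1}. Hence, for every $R$,
\begin{equation}\label{m2}
\iint_{B_R}\big(|\nabla_yu|^2+d^k|\nabla u|^2+|u|^2\big)\le C_R(N+A).
\end{equation}

\emph{Step 3: the weighted mass.} We claim that
\begin{equation}\label{m3}
\iint_{B_R}d^{2k}|u|^2\le C_RN^{-2}(N+A).
\end{equation}
For $N=1$ this is contained in \eqref{m2}. For $N\ge2$, write $u=-N^{-2}\Delta_\Omega w$, where $w$ is an $N$-wave. The Lipschitz function $\varphi=d^k\chi(\cdot/R)$ satisfies $\varphi+|\nabla\varphi|\le C_Rd^{k/2}$. An integration by parts gives, with $L^2_{t,x}$ norms,
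\[
N^2\|\varphi u\|^2\le\|\varphi\nabla w\|\,\|\varphi\nabla u\|+2\|\nabla\varphi\cdot\nabla w\|\,\|\varphi u\| .
\]
Now \eqref{m3} follows from \eqref{m2}, applied to $u$ and to $w$.

\emph{Step 4: the bound $A\lesssim N$.} Let $g=\chi(\cdot/2)u$ and $0<\sigma<1$. On each horizontal plane, $g$ is supported in a disc of radius $6$. The H\"older and Sobolev inequalities on that plane give
\[
\int_{|y|\le\sigma}|g|^2\,dy\lesssim\sigma\|g\|_{L^4_y}^2\lesssim\sigma\int|\nabla_yg|^2\,dy .
\]
We use this together with \eqref{m2} where $|y|\le\sigma$, and \eqref{m3} where $|y|\ge\sigma$. We obtain
\[
A\le C(\sigma+\sigma^{-2k}N^{-2})(N+A).
\]
Fix $\sigma$ with $C\sigma\le1/4$. Then $A\le N$ for all large $N$. The finitely many remaining values of $N$ are covered by \eqref{low}. It remains to let $T\to\infty$ in \eqref{m2} and \eqref{m3}.
\end{proof}

In a thin tube around the axis, the transverse gradient gains a factor equal to the radius. Set
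\begin{equation}\label{rho}
\rho=N^{-1/(8k+16)} .
\end{equation}

\begin{lem}\label{tube}
Every $N$-wave satisfies $\displaystyle\int_\R\int_{B_4\cap\{|y|\le3\rho\}}|\nabla_yu|^2\,dx\,dt\lesssim\rho N$.
\end{lem}

\begin{proof}
Let $a=(\rho^2+|y|^2)^{1/2}$ and $b=\chi(\cdot/2)\nabla a$. Then $|b|\le1$ and $b\cdot\nu\ge0$. The Hessian of $a$ in $y$ is at least $\rho^2a^{-3}$, which is $\gtrsim\rho^{-1}$ for $|y|\le3\rho$. The remaining part of $\nabla b$ is bounded and supported in $B_6\setminus B_4$, where $d\ge2$. Next,
\[
-\Delta^2a=a^{-7}\big(15\rho^4-6\rho^2a^2-a^4\big)
\]
is positive for $|y|\le\rho/2$. So the negative part of $-\Delta\dv b$ is supported in $B_6\cap\{d\ge\rho/2\}$, and it is $O(\rho^{-3})$. By \eqref{virN} and Lemma \ref{mor},
\[
\rho^{-1}\int_\R\int_{B_4\cap\{|y|\le3\rho\}}|\nabla_yu|^2\lesssim N+\rho^{-2k-3}N^{-1}\lesssim N .\qedhere
\]
\end{proof}

\subsection{A short time estimate}
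The next lemma holds for every obstacle. The argument is that of \cite{PV}, on a time interval of length $1/N$.

\begin{lem}\label{short}
If $|I|=1/N$ and $f\in L^2(\Omega)$, then $\|T_Ne^{it\Delta_\Omega}f\|_{L^2(I;L^\infty)}\lesssim N^{3/4}\|f\|_2$.
\end{lem}

\begin{proof}
Let $\|f\|_2=1$ and $v=T_N^{1/2}e^{it\Delta_\Omega}f$, so that $\|v\|_2\le1$ and $\|v\|_{H^1}\lesssim N$. Using \eqref{vir} with a compactly supported extension of $\nu$, we get
\[
\int_I\int_{\partial\Omega}|\partial_\nu v|^2\lesssim N+N^2|I|\lesssim N .
\]
Next let $a=(\eps^2+|x|^2)^{1/2}$ and $b=\nabla a*|v|^2$. Then $|b|\le1$ and $\partial_tb=-\nabla^2a*J$, where $J=J[v]$. The identity \eqref{vir} holds with the additional term $\int\partial_tb\cdot J$. For every vector $e$,
\[
(e\cdot J(x))(e\cdot J(x'))\le2|v(x')|^2|e\cdot\nabla v(x)|^2+2|v(x)|^2|e\cdot\nabla v(x')|^2 .
\]
As $\nabla^2a$ is even and nonnegative, it follows that
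\[
\cL_b[v]+\int\partial_tb\cdot J\ge\int|v|^2\,\big((-\Delta^2a)*|v|^2\big).
\]
The right side tends to $8\pi\|v\|_4^4$ as $\eps\to0$. Integrating over $I$ gives $\|v\|_{L^4(I;L^4)}^4\lesssim N$. By the heat kernel bound and H\"older's inequality in time,
\[
\|T_N^{1/2}v\|_{L^2(I;L^\infty)}\lesssim N^{3/4}|I|^{1/4}\|v\|_{L^4(I;L^4)}\lesssim N^{3/4}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{lin}}
Let $u$ be an $N$-wave. Choose $\chi_0\in C_c^\infty(B_4)$ equal to $1$ on $B_3$, and let $\zeta(y)=\chi(y/\rho,0)$. Split $u=u_1+u_2+u_3$, where
\[
u_1=\zeta\chi_0u,\qquad u_2=(1-\zeta)\chi_0u,\qquad u_3=(1-\chi_0)u .
\]
The function $u_2$ and the derivatives of these three cutoffs are supported in $B_4\cap\{d\ge\rho\}$. Set $\theta=1/(64k+128)$, so that $\rho=N^{-8\theta}$. Unless indicated otherwise, time norms are over $\R$.

\emph{Step 1: the tube.} By Lemmas \ref{mor} and \ref{tube},
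\[
\|\nabla_yu_1\|_{L^2L^2}^2\lesssim\rho N+\rho^{-2k-2}N^{-1}\lesssim\rho N .
\]
Let $q=1/\theta$. The Sobolev inequality in a fixed disc, applied to $y\mapsto\|u_1(t,y,\cdot)\|_{L^2_z}$, gives $\|u_1\|_{L^q_yL^2_z}\lesssim\|\nabla_yu_1\|_2$. Since $\|h_N\|_{L^{q'}_yL^2_z}\lesssim N^{1/2+2/q}$, we deduce from \eqref{heat} that
\[
\|T_Nu_1\|_{L^2L^\infty}\lesssim N^{1/2+2\theta}(\rho N)^{1/2}=N^{1-2\theta}.
\]

\emph{Step 2: the rest of the ball.} The function $u_2$ satisfies the Dirichlet condition. Let $G_2=(i\partial_t+\Delta_\Omega)u_2$. Lemma \ref{mor} gives
\[
N\|u_2\|_{L^2L^2}^2+N^{-1}\|G_2\|_{L^2L^2}^2\lesssim\rho^{-2k-4}=N^{1/4}.
\]
On an interval $I$ of length $1/N$, write Duhamel's formula from a time $s\in I$, apply Lemma \ref{short}, and average over $s$. This gives
\[
\|T_Nu_2\|_{L^2(I;L^\infty)}^2\lesssim N^{3/2}\big(N\|u_2\|_{L^2(I;L^2)}^2+N^{-1}\|G_2\|_{L^2(I;L^2)}^2\big).
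\]
Summing over a partition of $\R$, we obtain $\|T_Nu_2\|_{L^2L^\infty}\lesssim N^{7/8}$.

\emph{Step 3: the exterior.} On $\R^3$ we have $(i\partial_t+\Delta)u_3=G_3$, where $G_3$ is supported in $B_4\setminus B_3$. By Lemma \ref{mor}, $\|G_3\|_{L^2L^2}\lesssim N^{1/2}$. The endpoint Strichartz estimate \cite{KT} first gives
\begin{equation}\label{L6}
\|u_3\|_{L^2L^6}\lesssim1+\|G_3\|_{L^2L^{6/5}}\lesssim N^{1/2}.
\end{equation}
For the $L^\infty$ bound, let $\tau=N^{-1/2}$ and write $u_3=e^{it\Delta_{\R^3}}u_3(0)+w+w'$. Here $w$ and $w'$ are the parts of the Duhamel integral where $|t-s|\le\tau$ and $|t-s|>\tau$ respectively. On an interval of length $\tau$, the Strichartz and Minkowski inequalities bound $\|w\|_{L^2L^6}$ by the $L^1L^2$ norm of $G_3$ on the concentric interval of length $3\tau$. Summing the squares, we get
\[
\|w\|_{L^2L^6}\lesssim\tau^{1/2}\|G_3\|_{L^2L^2}\lesssim N^{1/4}.
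\]
The dispersive estimate and Young's inequality give
\[
\|w'\|_{L^2L^\infty}\lesssim\tau^{-1/2}\|G_3\|_{L^2L^1}\lesssim N^{3/4}.
\]
Since $\|h_N\|_{6/5}\lesssim N^{1/2}$ and $\|h_N\|_1=1$, \eqref{heat} yields $\|T_Nu_3\|_{L^2L^\infty}\lesssim N^{3/4}$.

\emph{Step 4: conclusion.} We have shown that $\|T_Nu\|_{L^2L^\infty}\lesssim N^{1-2\theta}$ for all $N$-waves. On $\mathcal H_N$ the operator $T_N$ has an inverse of norm at most $e^4$, so the same bound holds for $u$ itself. As $\|u\|_6\lesssim\|u\|_\infty+\|u_3\|_6$, \eqref{L6} gives $\|u\|_{Z(\R)}\lesssim N^{1-2\theta}$. Finally, if $f=\sum f_N$ with $f_N\in\mathcal H_N$, then
\[
\|e^{it\Delta_\Omega}f\|_{Z(\R)}\lesssim\sum_NN^{1-2\theta}\|f_N\|_2\lesssim\Big(\sum_NN^{2-2\theta}\|f_N\|_2^2\Big)^{1/2}\lesssim\|f\|_2^\theta\|f\|_{H^1}^{1-\theta}.
\]
This proves Theorem \ref{lin}. \qed

\section{Scattering}\label{S4}

We will show that every solution with values in $\cK_\Omega$ belongs to $Z(\R)$. In \S\ref{S41} we prove compactness up to translations for a minimal counterexample. In \S\ref{S42} we remove the translations, and in \S\ref{S43} we reach a contradiction. The first two of these steps use the geometry only through Theorem \ref{lin}.

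For $0\le\sigma\le m$, let $L(\sigma)$ be the supremum of $\|u\|_{Z(\R)}$ over the solutions with values in $\cK_\Omega$ and $\cS[u]\le\sigma$. Put
\[
\sigma_c=\sup\{\sigma\in[0,m]:L(\sigma)<\infty\}.
\]
By \eqref{Slow} and Lemma \ref{small}, $\sigma_c>0$.

\subsection{Compactness properties}\label{S41}
In this subsection, $u_n$ denotes a sequence of solutions with values in $\cK_\Omega$ and $\limsup\cS[u_n]\le\sigma_c$.

\begin{lem}\label{one}
Assume that $\|u_n\|_{Z(\R)}\to\infty$ and $\liminf\|u_n(0)\|_4>0$. Then, along a subsequence, there is a frame $(x_n)$ such that $u_n(0,\cdot+x_n)$ converges in $H^1(\R^3)$ to some $\phi\in\cK\setminus\{0\}$.
\end{lem}

\begin{proof}
\emph{Step 1: splitting the data.} By \cite{Li}, after extraction there is a frame such that $u_n(0,\cdot+x_n)\rightharpoonup\phi\ne0$ weakly in $H^1$. Let $\phi_n=\phi$ if $x_n=0$, and $\phi_n=\Psi\,\phi(\cdot-x_n)$ if $|x_n|\to\infty$. Put $r_n=u_n(0)-\phi_n\in H^1_0(\Omega)$. Since $\phi_n-\phi(\cdot-x_n)\to0$ in $H^1$, weak convergence and the Brezis--Lieb lemma give
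\[
\|u_n(0)\|_{H^1}^2=\|\phi\|_{H^1}^2+\|r_n\|_{H^1}^2+o(1),\qquad \cS[u_n]=\cS[\phi]+\cS[r_n]+o(1).
\]
We have to show that $r_n\to0$ in $H^1$. Suppose instead that $\|r_n\|_{H^1}\ge c>0$ along a subsequence. For large $n$, \eqref{Slow} applies to $\phi$ and to $r_n$. Hence there is $\sigma<\sigma_c$ such that, for large $n$, the functions $\phi$, $\phi_n$ and $r_n$ lie in $\cK$ and have $\cS\le\sigma$.

Let $v_n$ and $w_n$ be the solutions of \eqref{NLS} with data $\phi_n$ and $r_n$. Their $Z(\R)$ norms are at most $L(\sigma)<\infty$. Let $v$ be the solution on the limit domain with data $\phi$. It belongs to $Z(\R)$, by the definition of $\sigma_c$ or by Proposition \ref{eucl}. By Lemma \ref{embed},
\begin{equation}\label{vnv}
\sup_{t\in\R}\|v_n(t)-v(t,\cdot-x_n)\|_2\to0 .
\end{equation}

\emph{Step 2: decoupling.} We claim that
\begin{equation}\label{dec}
\|v_nw_n\|_{L^\infty(\R;L^{3/2})}\to0 .
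\end{equation}
Let $\tilde w_n=w_n(\cdot,\cdot+x_n)$. Since $w_n$ is bounded in $L^\infty L^6$, \eqref{vnv} reduces \eqref{dec} to the same statement for $v\tilde w_n$.

The function $v$ is bounded in $H^1$ and $\partial_tv$ is bounded in $H^{-1}$, so $v$ is uniformly continuous with values in $L^3$. Also $\|v\|_3^4\le\|v\|_2^2\|v\|_6^2$ is integrable in time. Thus $\|v(t)\|_3\to0$ as $|t|\to\infty$. As $\tilde w_n$ is bounded in $L^\infty L^3$, it suffices to consider a compact time interval $I$ containing $0$.

By the Arzel\`a--Ascoli and Rellich theorems, $(\tilde w_n)$ is precompact in $C(I;L^3_{\rm loc})$. Any limit point $w$ solves the equation on the limit domain, with $w\in L^\infty H^1_0$, $\partial_tw\in L^\infty H^{-1}$ and $w(0)=0$. Such a solution conserves mass, so $w=0$. Since $v(I)$ is compact in $L^3$, we conclude that $v\tilde w_n\to0$ in $L^\infty(I;L^{3/2})$. This proves \eqref{dec}.

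\emph{Step 3: conclusion.} The function $v_n+w_n$ equals $u_n(0)$ at $t=0$, and solves the equation up to the error $e_n=F(v_n+w_n)-F(v_n)-F(w_n)$. By \eqref{NLest}, $e_n$ is bounded in $L^1H^1_0$. Moreover $|e_n|\lesssim|v_nw_n|(|v_n|+|w_n|)$, so that
\[
\|e_n\|_{L^1L^2}^2\lesssim\|v_nw_n\|_{L^2L^2}^2\le\|v_nw_n\|_{L^\infty L^{3/2}}\|v_n\|_{L^2L^6}\|w_n\|_{L^2L^6}\to0 .
\]
By Lemma \ref{stab}, $u_n$ is bounded in $Z(\R)$ for large $n$, a contradiction.
\end{proof}

\begin{prop}\label{PS}
Assume that $\|u_n\|_{Z(\R_+)}$ and $\|u_n\|_{Z(\R_-)}$ both tend to infinity, the value $\infty$ being allowed. Then, along a subsequence, one of the following holds:
\begin{enumerate}
\item[(a)] $u_n(0)$ converges in $H^1_0(\Omega)$;
\item[(b)] $u_n(0,\cdot+x_n)\to e^{i\gamma}Q$ in $H^1(\R^3)$, for some $\gamma\in\R$ and some $|x_n|\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
We first show that $\liminf\|u_n(0)\|_4>0$. Suppose that $\|u_n(0)\|_4\to0$ along a subsequence. By Lemma \ref{small}, for large $n$ there is a first time $t_n>0$ at which $\|u_n(t_n)\|_4=\eta$. Lemma \ref{one}, applied to $u_n(t_n+\cdot)$, provides a frame and a nonzero limit. Let $v$ be the solution on the limit domain with this limit as data. By Lemma \ref{embed} and interpolation,
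\[
u_n(t_n+t,\cdot+x_n)\to v(t)\quad\text{in }L^4,\ \text{locally uniformly in }t .
\]
If a subsequence of $t_n$ converges to a finite $t_*$, then $v(-t_*)=0$, contrary to conservation of mass. Thus $t_n\to\infty$, and $\|v(t)\|_4\le\eta$ for all $t\le0$. By Lemma \ref{small}, $v\in Z(\R_-)$. By Lemma \ref{embed}, $\|u_n\|_{Z((-\infty,t_n])}$ is then bounded for large $n$, which contradicts the assumption.

So Lemma \ref{one} applies to $u_n$ itself. If $x_n=0$, we are in case (a). If $|x_n|\to\infty$, Lemma \ref{embed} shows that the Euclidean solution with data $\phi$ lies neither in $Z(\R_+)$ nor in $Z(\R_-)$. By Proposition \ref{eucl}, $\phi\in\cQ$. This is (b), after adding a fixed vector to $x_n$.
\end{proof}

\subsection{Control of the translation parameter}\label{S42}

\begin{prop}\label{compact}
Let $u$ be a solution with values in $\cK_\Omega$ such that $\cS[u]\le\sigma_c$ and $u\notin Z(\R_+)$. Then $\{u(t):t\ge0\}$ is precompact in $H^1_0(\Omega)$.
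\end{prop}

\begin{proof}
Proposition \ref{PS} applies to $u(t_n+\cdot)$ whenever $t_n\to\infty$, so it suffices to exclude case (b). Suppose that $u(t_n,\cdot+x_n)\to e^{i\gamma}Q$ with $t_n\to\infty$ and $|x_n|\to\infty$. Then $M[u]=m$ and $E[u]=m/2$. Put
\[
\delta(t)=3m-K[u(t)]>0,\qquad \mu_n(t)=\int\chi(x-x_n)|u(t,x)|^2\,dx,\qquad \mu=\int\chi Q^2 .
\]
We have $4K[u]-3P[u]=12E[u]-2K[u]=2\delta$. Also $\delta(t_n)\to0$ and $\mu_n(t_n)\to\mu$.

\emph{Step 1: a virial inequality near the soliton.} If $\delta(t)\le\delta_0$, Proposition \ref{mod} gives $q(t)\in\cQ$ with $\|u(t)-q(t)\|_{H^1}\lesssim\delta(t)$. Since $J[q(t)]=0$,
\begin{equation}\label{Jd}
\|J[u(t)]\|_1\lesssim\delta(t),\qquad|\mu_n'(t)|=\Big|\int\nabla\chi(x-x_n)\cdot J[u(t)]\Big|\lesssim\delta(t).
\end{equation}
Decrease $\delta_0$ if necessary. If in addition $\mu_n(t)\ge\mu/2$, then the center of $q(t)$ lies within a fixed distance of $x_n$.

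For $R\ge1$ let $b_n=(x-x_n)\chi((x-x_n)/R)$. The functional $\cV_{b_n}-(4K-3P)$ vanishes on $\cQ$. Its value at $f$ is an integral over $\{|x-x_n|\ge R\}$ of quadratic terms in $(f,\nabla f)$ and of $|f|^4$, with coefficients bounded independently of $n$ and $R$. Comparing its values at $u(t)$ and $q(t)$, we find
\[
|\cV_{b_n}[u(t)]-2\delta(t)|\le C\big(\eps(R)+\delta(t)\big)\delta(t),
\]
where $\eps(R)\to0$ as $R\to\infty$ by the decay of $Q$. Fix $R$ with $C\eps(R)\le1/2$. Then, for all small $\delta_1\in(0,\delta_0]$,
\begin{equation}\label{Vd}
\delta(t)\le\delta_1\ \text{ and }\ \mu_n(t)\ge\mu/2\quad\Longrightarrow\quad\cV_{b_n}[u(t)]\ge\delta(t).
\end{equation}

\emph{Step 2: the soliton stays near $x_n$.} Take $n$ so large that $b_n$ vanishes near $\Theta$, $\delta(t_n)<\delta_1$ and $\mu_n(t_n)\ge7\mu/8$. Let $[t_n,t_n')$ be the maximal interval on which $\delta<\delta_1$ and $\mu_n>\mu/2$. By \eqref{virNL}, \eqref{Jd} and \eqref{Vd},
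\[
\int_{t_n}^{t_n'}|\mu_n'(t)|\,dt\lesssim\int_{t_n}^{t_n'}\delta(t)\,dt\le2\sup_{[t_n,t_n')}\Big|\int b_n\cdot J[u]\Big|\lesssim R\delta_1 .
\]
The constants do not depend on $n$ or $\delta_1$. We may therefore fix $\delta_1$ so small that the left side is at most $\mu/8$. Then $\mu_n\ge3\mu/4$ on $[t_n,t_n')$.

\emph{Step 3: conclusion.} For fixed $n$ we have $\mu_n(t_l)\to0$ as $l\to\infty$, because $|x_l|\to\infty$. Hence $t_n'<\infty$. By Step 2,
\[
\delta(t_n')=\delta_1,\qquad\mu_n(t_n')\ge3\mu/4 .
\]
Apply Proposition \ref{PS} to $u(t_n'+\cdot)$. The equality rules out case (b). The inequality rules out case (a), since $|x_n|\to\infty$. This contradiction ends the proof.
\end{proof}

\subsection{Rigidity and proof of Theorem \ref{T1}}\label{S43}

\begin{prop}\label{rigid}
A solution with values in $\cK_\Omega$ whose forward orbit is precompact in $H^1_0(\Omega)$ is identically zero.
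\end{prop}

\begin{proof}
Suppose that $u\ne0$. By conservation of mass, the closure of the forward orbit is a compact subset of $\cK_\Omega\setminus\{0\}$. By Lemma \ref{coer}, there is $c>0$ such that $4K_y[u(t)]-2P[u(t)]\ge2c$ for all $t\ge0$. Let $b=\chi(x/R)\,(y,0)$ with $R\ge1$. By \eqref{A}, $b\cdot\nu\ge0$ on $\partial\Omega$. Furthermore,
\[
\big|\cV_b[u]-4K_y[u]+2P[u]\big|\le C\int_{|x|\ge R}\big(|\nabla u|^2+|u|^2+|u|^4\big).
\]
By compactness, we can fix $R$ so that the right side is at most $c$ for all $t\ge0$. Then \eqref{virNL} shows that $\int b\cdot J[u(t)]\to+\infty$. This is impossible, since $u$ is bounded in $H^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Propositions \ref{compact} and \ref{rigid}, together with time reversal, show that
\begin{equation}\label{all}
u(0)\in\cK_\Omega\ \text{ and }\ \cS[u]\le\sigma_c\quad\Longrightarrow\quad u\in Z(\R).
\end{equation}
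Suppose that $\sigma_c<m$. Then there are solutions $u_n$ with values in $\cK_\Omega$ such that $\cS[u_n]\le\sigma_c+1/n$ and $\|u_n\|_{Z(\R)}\to\infty$. After translations in time, their norms on both half-lines tend to infinity. Case (b) of Proposition \ref{PS} would force $\cS[u_n]\to m$. So a subsequence of $u_n(0)$ converges to some $\phi\in\cK_\Omega$ with $\cS[\phi]\le\sigma_c$. By \eqref{all} and Lemma \ref{embed}, this subsequence is eventually bounded in $Z(\R)$, a contradiction. Thus $\sigma_c=m$, and \eqref{all} covers all data in $\cK_\Omega$.

Finally, let $u_0\ne0$ satisfy \eqref{cond}. Dilations preserve \eqref{cond} and the class of obstacles, so we may assume that $M[u_0]=m$. Then $E[u_0]\le m/2$ and $K[u_0]<3m$, so $u_0\in\cK_\Omega$. The theorem follows from \eqref{all} and Proposition \ref{cauchy}.
\end{proof}

\section{Standing waves below the threshold for lower powers}\label{S5}

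We now prove Theorem \ref{T2} by finding a local minimum of the energy among axially symmetric functions that live between the two balls. Let the balls have centers $(0,z_1)$ and $(0,z_2)$, with $z_1<z_2$, and let $r_0>0$ be smaller than both radii. Let $X$ be the space of functions in $H^1_0(\Omega)$ that are invariant under rotations about the axis. Put
\[
D=\{x\in\Omega:|y|<r_0,\ z_1<z<z_2\},\qquad P_D[f]=\int_D|f|^{10/3}.
\]
The axis meets $\overline\Omega$ in a segment $\Gamma$ between the balls and in two half-lines. Near $\Gamma$ the sets $\Omega$ and $D$ coincide, while the half-lines are at positive distance from $D$.

Write $E_*=E_{7/3}$, $Q_*=Q_{7/3}$ and $m_*=M[Q_*]$. We have $E_*[Q_*]=0$, and Weinstein's inequality \cite{We1} states that
\begin{equation}\label{W}
E_*[f]\ge\tfrac12\big(1-(M[f]/m_*)^{2/3}\big)K[f].
\end{equation}
We also use the compactness of its optimizing sequences \cite{We2,HK}. Suppose that $M[f_n]\le m_*$ and $E_*[f_n]/K[f_n]\to0$, and set $\lambda_n=(K[Q_*]/K[f_n])^{1/2}$. Then, along a subsequence,
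\begin{equation}\label{bubble}
\lambda_n^{3/2}f_n(x_n+\lambda_n\,\cdot)\to e^{i\gamma}Q_*\quad\text{in }H^1(\R^3)
\end{equation}
for some $x_n\in\R^3$ and $\gamma\in\R$.

\begin{lem}\label{barrier}
There is $c_1>0$ such that $E_*[f]\ge c_1$ whenever $f\in X$, $M[f]\le m_*$ and $P_D[f]=1$.
\end{lem}

\begin{proof}
Otherwise there are such functions $f_n$ with $E_*[f_n]\to0$. Since $P_D[f_n]=1$, the numbers $K[f_n]$ are bounded away from zero. So \eqref{bubble} holds, and we may assume that $\lambda_n\to\lambda\in[0,\infty)$. If $\lambda>0$, the condition $P_D[f_n]=1$ forces $x_n$ to be bounded. A subsequence of $f_n$ then converges to a function that vanishes nowhere, which is impossible.

So $\lambda_n\to0$, and the mass of $f_n$ outside any fixed ball centered at $x_n$ tends to zero. Because $f_n$ is axially symmetric and vanishes on $\Theta$, the distance from $x_n$ to $\{y=0\}\cap\overline\Omega$ tends to zero. If a subsequence of $x_n$ approached $\Gamma$, then $P_D[f_n]$ would be unbounded. Hence $x_n$ approaches the half-lines.

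Choose smooth functions $\zeta_1,\zeta_2\ge0$ with $\zeta_1^2+\zeta_2^2=1$, such that $\zeta_2=1$ on $D$ and the support $\Sigma$ of $\zeta_2$ is compact and disjoint from the half-lines. Then $\|f_n\|_{L^2(\Sigma)}\to0$. Using $1-\zeta_1^{10/3}\le\frac53\zeta_2^2$ and H\"older's inequality, we get
\[
E_*[f_n]\ge E_*[\zeta_1f_n]+\tfrac12K[\zeta_2f_n]-\tfrac12\|\zeta_2f_n\|_6^2\,\|f_n\|_{L^2(\Sigma)}^{4/3}-o(1).
\]
The first term on the right is nonnegative by \eqref{W}. By Sobolev's inequality, $\zeta_2f_n\to0$ in $H^1$. This contradicts $P_D[f_n]=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{Step 1: the constraint set.} Let $x_0$ be the midpoint of $\Gamma$. Multiply $\lambda^{-3/2}Q_*((\cdot-x_0)/\lambda)$ by a fixed cutoff that is radial about $x_0$, takes values in $[0,1]$, equals $1$ near $x_0$ and is supported in $D$. As $Q_*$ decays exponentially, for small $\lambda$ we obtain $w\in X$ with
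\[
m_0:=M[w]<m_*,\qquad P_D[w]>1,\qquad E_*[w]<c_1/4 .
\]
Define $K_0$ by $\frac12(1-(m_0/m_*)^{2/3})K_0=c_1$, and let
\[
\mathcal C=\{f\in X:M[f]\le m_0,\ K[f]\le K_0,\ P_D[f]\ge1\}.
\]
This set contains $w$, by \eqref{W}. It is weakly closed, because $D$ is bounded. For $p$ close to $7/3$ we have $|E_p-E_*|\le c_1/4$ on $\mathcal C$.

\emph{Step 2: the Euclidean threshold.} Let $\alpha=3(p-1)/4>1$, and let $C_p$ be the best constant in
\[
\int_{\R^3}|f|^{p+1}\le C_p\,M[f]^{(5-p)/4}K[f]^\alpha .
\]
Interpolation between $L^{10/3}$ and $L^6$ gives $\limsup_{p\downarrow7/3}C_p\le\frac53m_*^{-2/3}$. Rescale $Q_p$ by the symmetry of the equation so that it has mass $M$. By the Pohozaev identities, its squared gradient norm and its energy are
\[
K_p(M)=\Big(\frac{p+1}{2\alpha C_pM^{(5-p)/4}}\Big)^{1/(\alpha-1)}\qquad\text{and}\qquad\frac{\alpha-1}{2\alpha}K_p(M).
\]
For $M\le m_0$ the expression in parentheses is at least $(m_*/m_0)^{2/3}-o(1)$ as $p\downarrow7/3$. So both quantities tend to infinity, uniformly in $M\le m_0$. For $p$ close to $7/3$, this has two consequences for every nonzero $f$ with $M[f]\le m_0$ and $K[f]\le K_0$. First,
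\begin{equation}\label{Epos}
E_p[f]\ge\frac{K[f]}2\Big(1-\frac1\alpha\Big(\frac{K[f]}{K_p(M[f])}\Big)^{\alpha-1}\Big)>0 .
\end{equation}
Second, $f$ satisfies \eqref{condp}, since $E_p[f]\le K_0/2$.

\emph{Step 3: minimization.} Let $f_n\rightharpoonup\phi\in\mathcal C$ be a minimizing sequence for $E_p$ on $\mathcal C$. Since $\phi\ne0$, for large $n$ we have $M[f_n-\phi]\le m_0$ and $K[f_n-\phi]\le K_0$. By the Brezis--Lieb lemma and \eqref{Epos},
\[
E_p[f_n]=E_p[\phi]+E_p[f_n-\phi]+o(1)\ge E_p[\phi]+o(1).
\]
So $\phi$ is a minimizer, and $E_*[\phi]\le E_*[w]+c_1/2<c_1$. Lemma \ref{barrier} and \eqref{W} now give $P_D[\phi]>1$ and $K[\phi]<K_0$. Thus $\phi$ is a local minimizer of $E_p$ among the functions of $X$ with the same mass. By the Lagrange multiplier rule and rotational invariance, $-\Delta_\Omega\phi+\omega\phi=|\phi|^{p-1}\phi$ for some $\omega\in\R$. By Step 2, $e^{i\omega t}\phi$ has the required properties.
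\end{proof}

\end{document}
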